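\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\sH{\mathcal{H}}
\def\sC{\mathcal{C}}
\def\sE{\mathcal{E}}
\def\dv{\boldsymbol{d}}
\def\xv{\boldsymbol{x}}
\def\wv{\boldsymbol{w}}
\def\Re{\operatorname{Re}}
\def\Prob{\operatorname{Prob}}
\def\ep{\varepsilon}
\def\om{\omega}
\def\ip#1{\langle #1\rangle}

\begin{document}
\title{Asymptotic enumeration of symmetric integer matrices with arbitrary row sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count symmetric matrices of non-negative integers with prescribed row sums. We give an explicit estimate that is correct within a constant factor for all row sums, with no assumption on their size or spread. The remaining factor is given asymptotically by an integral whose dimension may grow arbitrarily slowly. This factor tends to~1 unless the matrix condenses, meaning that one entry carries a fixed proportion of the variance of the largest row. In the absence of condensation we also obtain the asymptotic number of multigraphs with given degrees, with or without loops, at every density.
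\end{abstract}

\section{Introduction}

Let $\dv=(d_1,\dots,d_n)$ be a sequence of integers with $d_1\ge\dots\ge d_n\ge1$, and let $M(\dv)$ count the symmetric matrices over $\{0,1,2,\dots\}$ with row sums~$\dv$. We allow three conventions for the diagonal. If it is \emph{free}, $M(\dv)$ counts symmetric contingency tables, or equivalently semistandard tableaux of content~$\dv$. If it must be \emph{even} or \emph{zero}, $M(\dv)$ counts multigraphs with degrees $\dv$, with loops allowed or forbidden respectively. Thus $M(\dv)$ is the coefficient of $\wv^{\dv}=\prod_i w_i^{d_i}$ in
\[
 F(\wv)=\prod_i\delta(w_i)\prod_{i<j}(1-w_iw_j)^{-1},
\]
where $\delta(w)$ is $(1-w)^{-1}$, $(1-w^2)^{-1}$ or $1$ in the three cases.

The published formulas that we know of need row sums that are small or nearly equal. Bender and Canfield~\cite{BC} treated bounded row sums, and Greenhill and McKay~\cite{GM} reached $d_1^3=o(\sum d_i)$. McKay and McLeod~\cite{MM} treated a zero diagonal and equal row sums of order at least $n/\log n$, and proposed unequal row sums and other diagonals as the next problems. Large and nearly equal row sums were studied by de Jong and Wulkenhaar~\cite{JW}. For simple graphs, see~\cite{LW,IM}.

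For non-symmetric matrices, Canfield and McKay~\cite{CM} treated large uniform margins. Barvinok and Hartigan~\cite{BH} treated margins whose maximum entropy matrix has all its entries of the same order. For arbitrary margins there are bounds that differ by factors at least exponential in~$n$~\cite{B09,BLP}, and there is a randomized approximation scheme~\cite{OA}. One obstacle to a general formula is a phase transition, noticed by Barvinok~\cite{B10} and analysed by Dittmer, Lyu and Pak~\cite{DLP}: a few entries can absorb a fixed proportion of their rows even when all the margins are comparable.

In this paper we treat arbitrary row sums in the symmetric case, on both sides of this transition and within it. As in~\cite{BH}, we start from independent geometric variables. There is a unique $\xv\in(0,1)^n$ such that
\begin{equation}\label{E:saddle}
 \sum_{j=1}^n z_{ij}=d_i\quad(1\le i\le n),\qquad\text{where } z_{ij}=\frac{x_ix_j}{1-x_ix_j}.
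\end{equation}
The term $j=i$ is included under all three conventions. Let $p_i$ be the probability that independent geometric variables on $\{0,1,\dots\}$ with means $z_{i1},\dots,z_{in}$ have sum~$d_i$. Put
\[
 v_{ij}=z_{ij}(1+z_{ij}),\quad \sigma_i^2=\sum_{j=1}^n v_{ij},\quad
 \beta_i=\sum_{j=1}^n v_{ij}z_{ij},\quad \om_i=\frac{x_i^2}{(1-x_i)^2\sigma_i^2}.
\]
The number $\om_1$ measures condensation, since it is within a factor 4 of $v_{11}/\sigma_1^2$. We will see that $\om_1\ge\dots\ge\om_n$ and $\om_i\le4/i$ for every~$\dv$.

To describe the dependence between rows, put $\psi(w)=\log\delta(w)+\frac12\log(1-w^2)$ and
\[
 q_i(f)=\frac{\beta_ix_if'(x_i)}{\sigma_i^4}-\frac{x_i^2\bigl(f''(x_i)+f'(x_i)^2\bigr)}{2\sigma_i^2},\qquad
 \alpha_i=\frac{\beta_i}{\sigma_i^4}-\frac{x_i\psi'(x_i)}{\sigma_i^2}.
\]
For $U\subseteq[n]=\{1,\dots,n\}$, let $\Sigma=\operatorname{diag}(\sigma_i^2)$, $V=(v_{ij})$ and $\gamma=(\gamma_i)$ be indexed by $U$, where $\gamma_i=\sum_{j\in U}v_{ij}(\alpha_j-z_{ij}/\sigma_j^2)$. Define
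\begin{multline}\label{E:Z}
 Z_U=\det(I+\Sigma^{-1}V)^{-1/2}\exp\biggl(\sum_{i\in U}q_i(\psi)-\frac12\gamma^{\mathsf T}(\Sigma+V)^{-1}\gamma\\
 +\frac12\sum_{i,j\in U}v_{ij}\Bigl(\alpha_i\alpha_j-\frac{2\alpha_iz_{ij}}{\sigma_j^2}
 +\frac{z_{ij}(1+3z_{ij})}{2\sigma_i^2\sigma_j^2}\Bigr)\biggr).
\end{multline}
Our estimate is
\[
 \widehat M(\dv)=F(\xv)\,\xv^{-\dv}\,p_1\cdots p_n\,Z_{[n]}.
\]

\begin{thm}\label{Th:main}
Fix $0<b<\frac12$, and let $\dv=\dv(n)$ be such that $\om_1\to0$ as $n\to\infty$. For a free diagonal,
\[
 M(\dv)=\widehat M(\dv)\bigl(1+O(\om_1^b)\bigr).
\]
For an even or zero diagonal, with $\sum d_i$ even, the same holds with $2\widehat M(\dv)$ in place of $\widehat M(\dv)$.
\end{thm}

We show in Section~\ref{S:naive} that each of the following implies $\om_1\to0$, where $\ep>0$ is fixed:
\begin{itemize}\itemsep0pt
\item[(i)] the number of rows with the largest sum tends to infinity;
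\item[(ii)] $d_1\le(1-\ep)(\sum d_i)^{1/2}$;
\item[(iii)] $d_1$ is at most $2-\ep$ times the average row sum.
\end{itemize}

Our second theorem makes no assumption about~$\dv$. Let $P_U$ be the coefficient of $\prod_{i\in U}u_i^{d_i}$ in $F(x_1u_1,\dots,x_nu_n)/F(\xv)$ after setting $u_i=1$ for $i\notin U$. This is an explicit integral of dimension~$|U|$. Put
\[
 \Phi_U=\frac{P_U}{Z_U\prod_{i\in U}p_i}.
\]

\begin{thm}\label{Th:all}
Let the diagonal be free, and let $\dv=\dv(n)$ be arbitrary. Then the following hold as $n\to\infty$.
\begin{itemize}\itemsep0pt
\item[(a)] The ratio $M(\dv)/\widehat M(\dv)$ lies between two positive absolute constants.
\item[(b)] If $K=K(n)<n$ tends to infinity, however slowly, or more generally if $\om_{K+1}\to0$, then
\[
 M(\dv)=\widehat M(\dv)\,\Phi_{[K]}\,\bigl(1+o(1)\bigr).
\]
\end{itemize}
\end{thm}

Section~\ref{S:integral} separates the rows by means of a Gaussian power series. This representation is the limiting form of the random matrix formulas of Diaconis and Gamburd~\cite{DG}; a related integral for regular graphs appears in~\cite{EH}. Our task is to estimate it uniformly when the row sums occupy any number of scales. Section~\ref{S:main} finds the main contribution and Section~\ref{S:conc} bounds the rest. The theorems are proved in Sections~\ref{S:proof1} and~\ref{S:proof2}. Section~\ref{S:naive} works out special cases, including the passage through the phase transition.

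Throughout, $n$ is sufficiently large. The letters $c,C$ denote positive constants that can change at each use. They and the constants in $O(\,)$ are independent of $n$ and~$\dv$, except where indicated in Section~\ref{S:proof2}.

\section{An integral for $M(\dv)$}\label{S:integral}

Equations~\eqref{E:saddle} describe the critical points of $-\frac12\sum_{i,j}\log(1-x_ix_j)-\sum_id_i\log x_i$. This function is strictly convex in the variables $\log x_i$ and tends to infinity at the boundary of $(0,1)^n$, so $\xv$ exists and is unique. Put
\[
 X=\sum_jx_j,\qquad t_i=-\log(1-x_i),\qquad T_i=\sum_jx_j\Bigl(\frac{1-x_i}{1-x_ix_j}\Bigr)^2,
\]
so that $\sigma_i^2=x_iT_i/(1-x_i)^2$ and $\om_i=x_i/T_i$.

\begin{lem}\label{L:par}
\begin{itemize}\itemsep0pt
\item[(a)] The sequences $x_i$ and $\om_i$ are non-increasing and $T_i$ is non-decreasing. For $i\le l$ we have $(1-x_i)/(1-x_l)\le(T_i/T_l)^{1/2}$.
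\item[(b)] We have $T_i\ge\frac14\sum_{j\le i}x_j$, $\ (1-x_i)^2X\le T_i\le X$, and $\frac14\om_i^{-1/2}\le T_i\le\om_i^{-1}$. In particular $\om_i\le4/i$ and $X\ge\sqrt n/8$.
\item[(c)] For fixed $a>0$, uniformly in $\eta>0$ and $t$,
\[
 \sum_{i:\,\om_i\le\eta}\om_i^{1+a}=O(\eta^a),\qquad \sum_l\om_le^{-a|t-t_l|}=O(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
As functions of $r$, both $rx_j/(1-rx_j)$ and $(1-rx_j)^{-2}$ increase, while $(1-r)/(1-rx_j)$ decreases. This gives~(a).

For $j\le i$ we have $1-x_ix_j\le2(1-x_i)$, which gives the first bound in~(b). Also $\om_iT_i^2=x_iT_i=\sigma_i^2(1-x_i)^2\ge\frac1{16}$: use the first bound if $x_i\ge\frac12$, and $\sigma_i^2\ge d_i\ge1$ otherwise. The rest of (b) is immediate.

The first part of (c) follows from $\om_i\le\min\{\eta,4/i\}$. If $t_j,t_l$ lie in a common unit interval, then $(1-x_l)/(1-x_jx_l)\ge1/(1+e)$. Hence the rows in such an interval have $\sum\om_l\le(1+e)^2$, which gives the second part.
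\end{proof}

Let $A$ be the random symmetric matrix, obeying the diagonal convention, in which each matrix with row sums $\boldsymbol r$ has probability $\xv^{\boldsymbol r}/F(\xv)$. Its entries on and above the diagonal are independent, and $A_{ij}$ is geometric with mean $z_{ij}$ for $i\ne j$. Let $E_U$ be the event that row $i$ has sum $d_i$ for every $i\in U$. Then
\begin{equation}\label{E:prob}
 P_U=\Prob(E_U),\qquad M(\dv)/\widehat M(\dv)=\Phi_{[n]}.
\end{equation}

We work with power series having real coefficients and no constant term, with the inner product $\ip{\sum a_kw^k,\sum b_kw^k}=\sum ka_kb_k$ and its norm $\|\cdot\|$. With $L_a(w)=-\log(1-aw)$ we have $\ip{f,\frac12(L_a+L_{\bar a})}=\Re f(a)$. The standard Gaussian for this inner product is
\[
 \Gamma(w)=\sum_{k\ge1}\zeta_kw^k/\sqrt k\qquad(|w|<1),
\]
where the $\zeta_k$ are independent standard real normal variables. Since
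\[
 \E\exp\sum_i\Gamma(w_i)=\prod_{i,j}(1-w_iw_j)^{-1/2},
\]
we have $F(\wv)=\E\exp\sum_i(\Gamma+\psi)(w_i)$.Weighting the law of $\Gamma$ by $\exp\sum_i\Gamma(x_i)$ translates it by $G_0=\sum_iL_{x_i}$. So, with $G=G_0+\Gamma$,
\begin{equation}\label{E:shift}
 \frac{F(\wv)}{F(\xv)}=\E\exp\sum_i\bigl((G+\psi)(w_i)-(G+\psi)(x_i)\bigr).
\end{equation}
For $w=x_ie^{\mathrm i\theta}$ define
\[
 \varphi_i(\theta)=e^{G_0(w)-G_0(x_i)-\mathrm id_i\theta},\qquad
 \rho_i(f)=\frac1{2\pi p_i}\int_{-\pi}^{\pi}\varphi_i(\theta)\,e^{f(w)-f(x_i)}\,d\theta .
\]
Here $\varphi_i$ is the characteristic function of the centred sum in the definition of~$p_i$, so $\rho_i(0)=1$. Cauchy's formula and Fubini's theorem give
\begin{equation}\label{E:PU}
 P_U=\prod_{i\in U}p_i\cdot\E\prod_{i\in U}\rho_i(\Gamma+\psi).
\end{equation}

We need to measure the size of a function as seen by one row. Define
\[
 \|f\|_{(r)}=\sup_{|w|\le(1+r)/2}\frac{|f(w)-f(r)|}{\log N_r(w)},\qquad N_r(w)=\frac{4|1-w|}{1-r},
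\]
noting that $N_r\ge2$ on this disc. Also put
\[
 \|f\|_*=\sup_{|w|<1}(1-|w|)|f'(w)|,\qquad \Lambda(w)=\log\frac{|1-w|}{1-|w|},\qquad \check f(w)=f(-w).
\]
Then $\|\check f\|_*=\|f\|_*\le\|f\|$, $\ \|L_a\|_*\le|a|$ and $\|\psi\|_*\le1$.

\begin{lem}\label{L:norm}
The following hold uniformly for $0<r<1$.
\begin{itemize}\itemsep0pt
\item[(a)] $\|f\|_{(r)}\le C\|f\|_*$.
\item[(b)] If $f$ is centred Gaussian with covariance at most that of $\Gamma$, then $\E\exp(c\|f\|_{(r)}^2)\le2$.
\item[(c)] Suppose $\|f\|_{(r)}\le S$ and $|w|=r$. Put $\xi=(w-r)/(1-r)$, $\ \Delta=f(w)-f(r)$ and $f_k=(1-r)^kf^{(k)}(r)$. Then $f_1,f_2=O(S)$, $\ \Re\Delta=O(S\Lambda(w))$, and
\[
 \Delta=O(S|\xi|),\quad \Delta=f_1\xi+O(S|\xi|^2),\quad \Delta=f_1\xi+\tfrac12f_2\xi^2+O(S|\xi|^3).
\]
\end{itemize}
\end{lem}

\begin{proof}
On the disc $|w|\le(1+r)/2$ we have
\begin{equation}\label{E:hyp}
 \sum_{k\ge1}\frac{|w^k-r^k|^2}{k}=\log\frac{|1-rw|^2}{(1-r^2)(1-|w|^2)}=O(\log N_r(w)).
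\end{equation}
The distance from $r$ to $w$ in the metric $|dw|/(1-|w|^2)$ is at most $\log2$ plus half of this quantity. Integrating $f'$ along a geodesic proves~(a).

For (b), take a maximal $(1-r)/8$-separated set of points $w_m$ in the disc, and put $N_m=N_r(w_m)$. At most $O(N^2)$ of the points have $N_m\le N$. Within distance $(1-r)/8$ of $w_m$, Cauchy's formula bounds $|f-f(r)|$ by twice its average over the circle of radius $(1-r)/4$ about $w_m$. On that circle the variance of $f-f(r)$ is $O(\log N_m)$, by the identity in~\eqref{E:hyp}. By Jensen's inequality, the average exceeds $t\log N_m$ with probability at most $2N_m^{-ct^2}$. Summing over $m$ gives $\Prob(\|f\|_{(r)}>t)\le Ce^{-ct^2}$.

For (c), note that $\Lambda(w)=\frac12\log(1+|\xi|^2/r)$ and $\Re\xi=-(1-r)|\xi|^2/(2r)$. If $|\xi|\le\frac14$, then $|\xi|^2/r\le8$ and the claims follow from Cauchy's estimates, because $f_1$ is real. If $|\xi|>\frac14$, they follow because $\log N_r(w)=\log4+\Lambda(w)$ is both $O(\Lambda(w))$ and $O(|\xi|)$.
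\end{proof}

\section{The main contribution}\label{S:main}

We first estimate a single factor of~\eqref{E:PU}. In the next lemma and its proof we omit the subscript $i$ and write $w=xe^{\mathrm i\theta}$, $\ u=e^{\mathrm i\theta}-1$, $\ y=x/(1-x)$ and $\xi=yu$. Thus $\om=y^2/\sigma^2$. With $\hat\beta=\beta/(y\sigma^2)\in[0,1]$ and $f_k=(1-x)^kf^{(k)}(x)$,
\begin{equation}\label{E:q}
 q(f)=\om\bigl(\hat\beta f_1-\tfrac12f_2-\tfrac12f_1^2\bigr).
\end{equation}
Since $v_j\le x/(1-x)^2=\sigma^2/T$, concavity of the logarithm gives
\begin{equation}\label{E:decay}
 |\varphi(\theta)|=\prod_j(1+v_j|u|^2)^{-1/2}\le(1+\sigma^2|u|^2/T)^{-T/2}=e^{-T\Lambda(w)}.
\end{equation}
If $T\ge200$, then $e^{-T\Lambda(w)/10}\le(1+\sigma^2|u|^2/200)^{-10}$, and so
\begin{equation}\label{E:mom}
 \int_{-\pi}^\pi|\theta|^ke^{-T\Lambda(w)/10}\,d\theta=O(\sigma^{-k-1})\qquad(0\le k\le6).
\end{equation}

\begin{lem}\label{L:row}
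There is $c_1>0$ with the following property. If $\om\le c_1$ then $p\ge c/\sigma$, and for $S\ge1+\|f\|_{(x)}$ we have:
\begin{itemize}\itemsep0pt
\item[(a)] if $S\le c_1T$ and $\om^{1/2}S\le c_1$, then $\rho(f)=\exp\bigl(q(f)+O(\om^{3/2}S^3)\bigr)$;
\item[(b)] if $S\le c_1^3T$, then $\log|\rho(f)|\le C\om\bigl(S+(S/T)^{1/3}S^2\bigr)$;
\item[(c)] if $x\le c_1$ and $X+f'(0)\ge-2$, then $\log|\rho(f)|\le Cx^{4/3}(X+S)$.
\end{itemize}
\end{lem}

\begin{proof}
By~\eqref{E:saddle},
\begin{equation}\label{E:logder}
 \frac{\varphi'(\theta)}{\mathrm i\varphi(\theta)}=\sum_j\frac{v_ju}{1-z_ju},\qquad\text{where }|1-z_ju|\ge1\text{ and }z_j\le y.
\end{equation}
The real part of this sum has absolute value at most $\sigma^2\theta^2/(1-x)$, so $|\arg\varphi|\le\sigma^2|\theta|^3/(1-x)$. Put $\tau=\sigma^2(1-x)^2=\om T^2$. Then~\eqref{E:mom} gives
\begin{equation}\label{E:abs}
 \int|\varphi|-2\pi p=\int|\varphi|\,(1-\cos\arg\varphi)=O\bigl(1/(\sigma\tau)\bigr).
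\end{equation}
As $|\varphi|\ge e^{-\sigma^2\theta^2/2}$ and $\sigma\ge1$, this proves $p\ge c/\sigma$ when $\tau$ exceeds a constant. Next, $d(1-x)\le xX\le G_0(x)\le d$ and $G_0$ has positive coefficients, so
\begin{equation}\label{E:poisson}
 p\ge e^{-G_0(x)}(xX)^d/d!\ge(1-x)^dd^de^{-d}/d!.
\end{equation}
If $\tau$ is bounded, then $x=\sqrt{\om\tau}\le\frac12$ and $d\le\sigma^2\le4\tau$, so $p\ge c$ in this case.

(a) Write $[h]=(2\pi p)^{-1}\int\varphi h\,d\theta$. The right side of~\eqref{E:logder} is both $(\sigma^2/y)(\xi+O(|\xi|^2))$ and $(\sigma^2/y)(\xi+\hat\beta\xi^2+O(|\xi|^3))$. Integrating the derivatives of $\varphi$ and $\xi\varphi$ over a period, and using~\eqref{E:mom}, we find
\[
 [\xi]+\hat\beta[\xi^2]=O(\om^{3/2}),\qquad [\xi^2]+\om+y\sigma^{-2}[\xi]=O(\om^{3/2}).
\]
Since $[\xi^2]=O(\om)$ and $y\sigma^{-2}\le\om^{1/2}$, it follows that $[\xi^2]=-\om+O(\om^{3/2})$ and $[\xi]=\hat\beta\om+O(\om^{3/2})$. By Lemma~\ref{L:norm}(c) and $S\le c_1T$,
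\[
 e^{f(w)-f(x)}=1+f_1\xi+\tfrac12(f_2+f_1^2)\xi^2+O\bigl(S^3|\xi|^3e^{T\Lambda(w)/2}\bigr).
\]
Hence $\rho(f)=1+q(f)+O(\om^{3/2}S^3)$, and $q(f)=O(\om S^2)$. This proves~(a).

(b) Put $s=S/T$ and $t=\om^{1/2}S$. If $t\le s^{1/3}$, use (a) and the upper bound $q(f)\le C\om S$ from~\eqref{E:q}. Suppose instead that $t>s^{1/3}$. Since $\Lambda(w)\le\sigma^2\theta^2/(2T)$, equations \eqref{E:mom} and~\eqref{E:abs} give
\[
 |\rho(f)|\le\frac1{2\pi p}\int|\varphi|\,e^{CS\Lambda(w)}\,d\theta\le1+C/\tau+Cs.
\]
This suffices, because $1/\tau=s^2/t^2\le s\le s^{1/3}t^2$.

(c) Write $G_0+f=gw+R(w)$, where $g=X+f'(0)$. The coefficients of $R$ are bounded in absolute value by those of $R^*(w)=C(X+S)\sum_{k\ge2}(2w)^k$. Put $\bar g=\max\{g,x^{1/3}X\}$. As $xX\ge d/2$, we have $x^{1/3}X\ge2$. Therefore $|g|\le\bar g\le g+2x^{1/3}X$ and $d/\bar g\le2x^{2/3}$. Using $d!/(d-k)!\le d^k$, the coefficient of $w^d$ in $e^{G_0+f}$ has absolute value at most $\bar g^de^{R^*(d/\bar g)}/d!$. Since $(\bar gx)^d\le d^de^{\bar gx-d}$, \eqref{E:poisson} now gives
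\[
 |\rho(f)|\le(1-x)^{-d}\exp\bigl((\bar g-g)x+R^*(d/\bar g)+R^*(x)\bigr)\le\exp\bigl(Cx^{4/3}(X+S)\bigr).\qedhere
\]
\end{proof}

Put $Q_i=q_i(\Gamma+\psi)$. Let $\E_U$ denote expectation when the law of $\Gamma$ is weighted by $\exp\sum_{i\in U}Q_i$ and normalised.

The function $h_i(w)=(1-x_i)w/(1-x_iw)$ and its square satisfy $\ip{f,h_i}=(1-x_i)f'(x_i)$ and $\ip{f,h_i^2}=(1-x_i)^2f''(x_i)$. If $1-|w|=e^{-t}$, then
\begin{equation}\label{E:h}
 |h_l(w)|\le|w|,\qquad (1-|w|)\,|h_l'(w)|\le e^{-|t-t_l|}.
\end{equation}
Call $h$, or the functional $\ip{\cdot,h}$, \emph{local at $t$} if $\|h\|=O(1)$ and both $\ip{h,h_l}$ and $\ip{h,h_l^2}$ are $O(e^{-|t-t_l|})$ for all~$l$. By~\eqref{E:h} and Cauchy's estimates, $h_i$ and $h_i^2$ are local at~$t_i$.

\begin{lem}\label{L:gauss}
Let $U'\subseteq U\subseteq[n]$.
\begin{itemize}\itemsep0pt
\item[(a)] $\E\exp\sum_{i\in U}Q_i=Z_U$.
\item[(b)] Under $\E_U$ the series $\Gamma$ is Gaussian. Its covariance operator $\sC$ and mean $\mu$ satisfy $0\le\sC\le I$, $\ \|\mu\|_*=O(1)$ and $\mu(w)=O(|w|\log n)$.
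\item[(c)] $Z_{U'}\le Z_U\exp\bigl(C\sum_{i\in U\setminus U'}\om_i\bigr)$.
\item[(d)] Let $h$ be local at $t$, and let $\tilde h$ be local at any point. Then $\ip{\mu,h}=O(1)$. Replacing $U$ by $U'$ changes $\ip{\mu,h}$ and $\ip{\sC h,\tilde h}$ by $O\bigl(\sum_{l\in U\setminus U'}\om_le^{-c_0|t-t_l|}\bigr)$, where $c_0>0$ is absolute.
\end{itemize}
\end{lem}

\begin{proof}
Put $a_i=x_i\Gamma'(x_i)$ and $b_i=x_i^2\Gamma''(x_i)$. Summing the series gives
\[
 \E a_ia_j=v_{ij},\qquad \E a_ib_j=2v_{ij}z_{ij},\qquad \E b_ib_j=2v_{ij}z_{ij}(1+3z_{ij}).
\]
We have $\sum_UQ_i=\sum_Uq_i(\psi)+Y-\frac12a^{\mathsf T}\Sigma^{-1}a$, where $Y=\sum_U\bigl(\alpha_ia_i-b_i/(2\sigma_i^2)\bigr)$. Weighting by $e^Y$ contributes $\exp(\frac12\E Y^2)$ and translates $a$ by~$\gamma$. The remaining Gaussian integral gives~\eqref{E:Z}, proving~(a).

For the other parts, weight the law more generally by $\exp\sum s_lQ_l$ with $s_l\in[0,1]$, and put $\tilde\om_l=s_l\om_l$. By~\eqref{E:q} the weighted law is Gaussian, with
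\[
 \sC=\Bigl(I+\sum_l\tilde\om_l\,h_l\otimes h_l\Bigr)^{-1},\qquad \mu=\sC\sum_l\tilde\om_lg_l,
\]
where $g_l$ is a combination of $h_l$ and $h_l^2$ with bounded coefficients. We claim that
\begin{equation}\label{E:CT}
 \ip{\sC h,h_i},\ \ip{\sC h,h_i^2}=O(e^{-c_0|t-t_i|}).
\end{equation}

We use the exponential weights of Combes and Thomas~\cite{CT}. Put $m_i=\ip{\sC h,h_i}$, $\ \nu_i=e^{c_0|t-t_i|}$ and $N^2=\sum\tilde\om_i\nu_i^2m_i^2$. Then
\begin{equation}\label{E:res}
 \sC h+\sum_l\tilde\om_lm_lh_l=h.
\end{equation}
Take the inner product with $\sum\tilde\om_i\nu_i^2m_ih_i$. By Cauchy--Schwarz and Lemma~\ref{L:par}(c),
\[
 N^2+\sum_{i,l}(\tilde\om_i\nu_im_i)(\tilde\om_l\nu_lm_l)\ip{h_i,h_l}\,\frac{\nu_i}{\nu_l}=O(N).
\]
Without the factor $\nu_i/\nu_l$ the double sum is non-negative. Also $|\ip{h_i,h_l}(\nu_i/\nu_l-1)|\le Cc_0e^{-|t_i-t_l|/2}$, so by Lemma~\ref{L:par}(c) the double sum is at least $-Cc_0N^2$. For small $c_0$ we obtain $N=O(1)$. Now pair~\eqref{E:res} with $h_i$ or $h_i^2$ and use Cauchy--Schwarz again to get~\eqref{E:CT}.

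It follows that $\ip{\mu,h}=\sum\tilde\om_l\ip{g_l,\sC h}=O(1)$. Hence $\tilde g_l=g_l-\ip{\mu,h_l}h_l$ is also a bounded combination of $h_l$ and $h_l^2$. Since $\mu=\sum\tilde\om_l\tilde g_l$, part (b) follows from~\eqref{E:h} and Lemma~\ref{L:par}. Part (c) follows from Jensen's inequality and $\E_{U'}Q_i=O(\om_i)$. Finally, $\partial\mu/\partial s_l=\om_l\sC\tilde g_l$ and $\partial\sC/\partial s_l=-\om_l\,\sC h_l\otimes\sC h_l$, so (d) follows from~\eqref{E:CT}.
\end{proof}

\section{Concentration of the integral}\label{S:conc}

There are two saddle points, $G=G_0$ and $G=\check G_0$. We separate them by the event
\[
 \sH=\{G'(0)>0\}=\{\Gamma'(0)>-X\},
\]
and in this section we work on $\sH$. Put $S_i=1+\|\Gamma\|_{(x_i)}$. The first lemma handles rows for which we must take absolute values inside the integral. As in~\cite{MW,MM}, we distinguish angles near $0$ from angles near~$\pi$.

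\begin{lem}\label{L:abs}
There is an absolute constant $\kappa>0$ with the following property. Let $U\subseteq[n]$, let $\kappa_i\ge0$ have sum at most $4\kappa$, and let $w_i=x_ie^{\mathrm i\theta_i}$ be arbitrary. Put $B=\{i:\cos\theta_i<0\}$ and $X_B=\sum_{i\in B}x_i$. Let $w_i'=-w_i$ for $i\in B$, and $w_i'=w_i$ otherwise. Then
\begin{multline*}
 \E_U\Bigl[\one_\sH\exp\sum_i\bigl(\kappa_iS_i^2+\Re G(w_i)-G(x_i)\bigr)\Bigr]\\
 \le C\exp\Bigl(-\kappa XX_B-\sum_i(\tfrac18T_i-C)\Lambda(w_i')\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
Let $m=\frac12\sum_i(L_{w_i}+L_{\bar w_i})$ and $h=m-G_0$, so that $\sum_i(\Re G(w_i)-G(x_i))=\ip{G,h}$. Weighting by $e^{\ip{\Gamma,h}}$ translates $\Gamma$ by $\sC h$. The left side therefore equals
\begin{equation}\label{E:tilt}
 e^{\ip{\mu,h}-\sE/2}\;\E\bigl[\one_\sH\,e^{\sum\kappa_iS_i^2}\bigr],\qquad
 \sE=\|G_0\|^2-\|m\|^2+\ip{h,(I-\sC)h},
\end{equation}
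where now $\Gamma=\mu+\sC h+\tilde\Gamma$, with $\tilde\Gamma$ centred Gaussian of covariance~$\sC$.

Define
\[
 \lambda_{ij}(\theta)=\sum_{k\ge1}(x_ix_j)^k\,\frac{1-\cos k\theta}k=\tfrac12\log\bigl(1+v_{ij}|e^{\mathrm i\theta}-1|^2\bigr).
\]
This function is even and increases on $[0,\pi]$, and $\lambda_{ij}(\pi/2)\ge x_ix_j/2$. We have
\[
 \|G_0\|^2-\|m\|^2=\tfrac12\sum_{i,j}\bigl(\lambda_{ij}(\theta_i+\theta_j)+\lambda_{ij}(\theta_i-\theta_j)\bigr).
\]
Let $\theta_i'\in[-\pi/2,\pi/2]$ be the argument of $w_i'$. One of $\theta_i\pm\theta_j$ has distance at least $|\theta_i'|$ from $2\pi\mathbb Z$. If exactly one of $i,j$ is in~$B$, then one of them has distance at least $\pi/2$. Using~\eqref{E:decay}, we get
\begin{equation}\label{E:energy}
 \sum_iT_i\Lambda(w_i')\le\sum_{i,j}\lambda_{ij}(\theta_i')\le2\sE,\qquad X_B(X-X_B)\le2\sE.
\end{equation}

Let $h_B=\sum_{i\in B}(L_{-x_i}-L_{x_i})$, so that $\|h_B\|_*\le2X_B$ and $h_B'(0)=-2X_B$. Then
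\[
 \|h-h_B\|^2\le\sum_k\frac1k\Bigl(\sum_ix_i^k(1-\cos k\theta_i')\Bigr)^2\le2\sum_{i,j}\lambda_{ij}(\theta_i')\le4\sE.
\]
Also $\|h-\sC h\|^2\le\ip{h,(I-\sC)h}\le\sE$. By Lemmas~\ref{L:norm}(a) and~\ref{L:gauss}(b),
\begin{align*}
 S_i&\le C(1+X_B+\sqrt\sE)+\|\tilde\Gamma\|_{(x_i)},\\
 G'(0)&=X-2X_B+\tilde\Gamma'(0)+O(1+\sqrt\sE).
\end{align*}
It follows that on $\sH$ we have
\[
 X_B^2\le XX_B\le C\bigl(1+\sE+\tilde\Gamma'(0)^2\bigr).
\]
Indeed, this comes from~\eqref{E:energy} if $X_B\le\frac34X$, and from $G'(0)>0$ otherwise.

Consequently, on $\sH$,
\[
 2\kappa XX_B+\sum_i\kappa_iS_i^2\le C\kappa\bigl(1+\sE+\tilde\Gamma'(0)^2\bigr)+2\sum_i\kappa_i\|\tilde\Gamma\|_{(x_i)}^2.
\]
For small $\kappa$, Lemma~\ref{L:norm}(b) and H\"older's inequality now bound the expectation in~\eqref{E:tilt} by $C\exp(\sE/4-2\kappa XX_B)$. Finally, Lemma~\ref{L:gauss}(b), with Lemma~\ref{L:norm}(c) applied to $\mu$ and $\check\mu$, gives
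\[
 \ip{\mu,h}\le C\sum_i\Lambda(w_i')+CX_B\log n.
\]
Since $\log n=o(X)$, the result follows from~\eqref{E:energy}.
\end{proof}

From now on, $\eta_0$ is a sufficiently small constant and $U$ is a set of rows with $\om_i\le\eta_0$. For use in Section~\ref{S:proof2}, we allow $\psi$ to be perturbed. Call a family $\chi=(\chi_i)_{i\in U}$ of real power series \emph{admissible} if $\chi_i$ is analytic and $|\chi_i(w)|\le\om_i^{1/4}|w|$ for $|w|\le(1+x_i)/2$. Put
\[
 \psi_i=\psi+\chi_i,\qquad I_U(\chi)=\E\prod_{i\in U}\rho_i(\Gamma+\psi_i).
\]
In the notation of Lemma~\ref{L:abs}, for $f=\psi_i$ or $f=\check\psi_i$, Lemma~\ref{L:norm}(c) gives
\begin{equation}\label{E:psi}
 \Re f(w_i)-f(x_i)\le C\Lambda(w_i')+\one_{i\in B}\bigl(f(-x_i)-f(x_i)\bigr).
\end{equation}
By~\eqref{E:mom} and Lemma~\ref{L:row}, there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{E:C1}
 \frac1{2\pi p_i}\int_{-\pi}^\pi e^{-T_i\Lambda(w_i')/10}\,d\theta_i\le C_1\qquad(i\in U).
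\end{equation}
Let $k(\Gamma)$ be the largest $i\in U$ with $S_i>T_i^{23/24}$, or $0$ if there is none.

\begin{lem}\label{L:rest}
For each $i\in U$, fix $R_i$ to be one of $e^{Q_i}$, $\rho_i(\Gamma+\psi_i)$ and $\rho_i(\Gamma+\check\psi_i)$. Let $1\le j\le n$ and $0\le k\le j$. There are a set $J\subseteq U\cap[k]$, containing no row of the first kind, and numbers $\kappa_i\ge0$ with sum at most $3\kappa$, none of these depending on $\Gamma$, such that
\[
 \prod_{i\in(U\cap[j])\setminus J}|R_i|\le C_1^{-|J|}\exp\Bigl(C\log^2(2j)+\sum_i\kappa_iS_i^2\Bigr)
\]
on the event $\sH\cap\{k(\Gamma)=k\}$.
\end{lem}

\begin{proof}
For rows of the first kind and rows $i>k$, equation~\eqref{E:q} and Lemma~\ref{L:row}(b) give $\log|R_i|\le C\om_i(S_i+T_i^{-1/72}S_i^2)$. Among the other rows, let $J$ consist of those with $x_i>T_k^{-1/2}$. By Lemma~\ref{L:par}(b), $|J|\le4T_k^{3/2}$.

If any rows remain, then $x_k\le T_k^{-1/2}$, and so $X\le4T_k$. On $\sH$, Lemma~\ref{L:row}(c) applies to these rows and bounds the sum of their $\log|R_i|$ by
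\[
 CT_k^{-1/6}\sum x_i(2X+S_i^2/X)\le CT_k^{11/6}+C\sum\om_iT_i^{-1/6}S_i^2 .
\]

It remains to absorb three terms, each using total weight at most $\kappa$. First, if $k\ge1$ and $\eta_0$ is small, then $CT_k^{11/6}+|J|\log C_1\le\kappa T_k^{23/12}\le\kappa S_k^2$. Second, $C\sum_U\om_iT_i^{-1/72}\le\kappa$ for small $\eta_0$, by Lemma~\ref{L:par}. Third, with $\Omega=\sum_{i\le j}\om_i=O(\log 2j)$,
\[
 C\sum_{i\le j}\om_iS_i\le C^2\Omega^2/\kappa+\kappa\sum_{i\le j}(\om_i/\Omega)S_i^2.\qedhere
\]
\end{proof}

\begin{thm}\label{Th:conc}
Let $\chi$ be admissible, and let $a=\frac15$; if $\chi=0$ we may instead take $a=b$. For each $i\in U$, fix $R_i$ to be $e^{Q_i}$ or $\rho_i(\Gamma+\psi_i)$. Let $0<\eta\le\eta_0$. Then replacing $R_i$ by $e^{Q_i}$ for every $i$ with $\om_i\le\eta$ changes $\E\bigl[\one_\sH\prod_{i\in U}R_i\bigr]$ by $O(\eta^a)Z_U$.
\end{thm}

\begin{proof}
Put $\ep=\min\{\frac1{20},\frac13(\frac12-b)\}$, and call $i\in U$ \emph{bad} if $S_i>\om_i^{-\ep}$. If $i$ is not bad, then Lemma~\ref{L:row}(a) and~\eqref{E:q} give
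\begin{equation}\label{E:good}
 R_i=\exp\bigl(Q_i+O(\om_i^{1+a})\bigr),
\end{equation}
since adding $\chi_i$ changes $q_i$ by $O(\om_i^{5/4}S_i)$.

Consider the part of $\sH$ on which $j$ is the largest bad row and $k(\Gamma)=k$. Lemma~\ref{L:par}(b) shows that $k\le j$. Put $U'=U\setminus[j]$. On this event, \eqref{E:good} and Lemma~\ref{L:par}(c) give $\prod_{U'}R_i\le C\exp\sum_{U'}Q_i$, and also $1\le\exp(\kappa S_j^2-\kappa\om_j^{-2\ep})$. By Lemma~\ref{L:rest}, the event contributes to $\E\prod_U|R_i|$ at most
\[
 CZ_{U'}\,e^{C\log^2(2j)-\kappa\om_j^{-2\ep}}\,C_1^{-|J|}\;
 \E_{U'}\Bigl[\one_\sH\,e^{\sum\kappa_iS_i^2}\prod_{i\in J}|\rho_i(\Gamma+\psi_i)|\Bigr],
\]
where now $\sum\kappa_i\le4\kappa$.

Take absolute values inside the integrals for $i\in J$, and apply Lemma~\ref{L:abs} with $\theta_i=0$ for $i\notin J$. Since $\psi_i(-x_i)-\psi_i(x_i)\le x_i$, the last terms of~\eqref{E:psi} are absorbed by $\kappa XX_B$. By~\eqref{E:C1}, the expectation is $O(C_1^{|J|})$.

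By Lemma~\ref{L:gauss}(c), $Z_{U'}\le(2j)^CZ_U$. As $j\le4/\om_j$, the sum of the contributions over $k$ is $O(\om_j^2)Z_U$. Summing over $j$ gives
\begin{equation}\label{E:bad}
 \E\Bigl[\one_\sH\prod_{i\in U}|R_i|\,;\ \text{some row with $\om_i\le\eta$ is bad}\Bigr]=O(\eta)Z_U.
\end{equation}
The case $\eta=\eta_0$, together with~\eqref{E:good}, shows that $\E[\one_\sH\prod_U|R_i|]=O(Z_U)$. Both bounds hold before and after the replacement. Outside the event in~\eqref{E:bad}, the replacement multiplies the product by $1+O(\eta^a)$, by~\eqref{E:good} and Lemma~\ref{L:par}(c). The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{S:proof1}

Suppose that $\om_i\le\eta\le\eta_0$ for all $i\in U$. Write $I_U(\chi)=I^++I^-$ for the contributions of $\sH$ and its complement. Under $\E_U$, the variable $\Gamma'(0)$ has mean $O(1)$ and variance at most~1. So Theorem~\ref{Th:conc} and Lemma~\ref{L:gauss}(a) give
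\begin{equation}\label{E:plus}
 I^+=Z_U\bigl(1+O(\eta^a+e^{-X})\bigr).
\end{equation}
Undo the translation that led to~\eqref{E:shift}, use the fact that $\check\Gamma$ has the same law as $\Gamma$, and translate again. After substituting $-w_i$ for $w_i$ in each integral, we obtain
\begin{equation}\label{E:minus}
 I^-=(-1)^{\sum_Ud_i}\,\E\Bigl[\one_\sH\prod_{i\notin U}e^{G(-x_i)-G(x_i)}
 \prod_{i\in U}e^{\psi_i(-x_i)-\psi_i(x_i)}\rho_i(\Gamma+\check\psi_i)\Bigr].
\end{equation}
For an even or zero diagonal, $\psi$ is an even function. Hence $I^-=I^+$ when $U=[n]$, $\chi=0$ and $\sum d_i$ is even.

For a free diagonal, $\psi(w)=\frac12\log\frac{1+w}{1-w}$, and so $\psi_i(-x_i)-\psi_i(x_i)\le-x_i$. Split~\eqref{E:minus} according to $k(\Gamma)$, and apply Lemma~\ref{L:rest} with $j=n$. Then take absolute values inside the integrals for $i\in J$. Apply Lemma~\ref{L:abs} to the unweighted law, with $\theta_i=\pi$ for $i\notin U$ and $\theta_i=0$ for $i\in U\setminus J$.

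For $i\in J\cap B$, the factor $e^{\psi_i(-x_i)-\psi_i(x_i)}$ cancels the last term of~\eqref{E:psi} for $f=\check\psi_i$. Every row outside $B$ lies in $U$ and retains a factor at most $e^{-x_i}$. As $X-X_B+\kappa XX_B\ge X$, \eqref{E:C1} gives $|I^-|\le\exp(-X+C\log^2n)$. Lemma~\ref{L:gauss}(c) gives $Z_U\ge n^{-C}$, so for a free diagonal
\begin{equation}\label{E:minus2}
 I^-=O(e^{-X/2})Z_U.
\end{equation}

Now take $U=[n]$, $\chi=0$, $a=b$ and $\eta=\om_1$. Since $\om_1\ge1/(16X^2)$, Theorem~\ref{Th:main} follows from~\eqref{E:prob} and~\eqref{E:PU}.\qed

\section{Proof of Theorem~\ref{Th:all}}\label{S:proof2}

The diagonal is now free. The integrals for the first few rows need not be concentrated, so we treat those rows probabilistically, after conditioning on the others.

By~\eqref{E:prob}, we must show that $\Phi_{[n]}$ is bounded away from $0$ and $\infty$, and that $\Phi_{[n]}/\Phi_{[K]}\to1$. For the first claim we may take $K=n-1$. A failure of either claim would give a sequence of instances along which it fails on every subsequence, so we may pass to subsequences freely. We assume that $(1-x_1)/(1-x_2)$ converges, and that $\om_i$ converges for each fixed~$i$.

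Fix a small $\eta\le\eta_0$, and let $\eta'<\eta$ be another positive constant, neither being the limit of any $\om_i$. Let $k$ and $k'$ be the numbers of rows with $\om_i>\eta$ and with $\om_i>\eta'$. They are eventually constant and at most~$K$. For $i\le k'$, Lemma~\ref{L:par} shows that $T_i$ is bounded, that $x_i\to1$, and that
\begin{equation}\label{E:gap}
 e^{-|t_i-t_l|}=\frac{1-x_i}{1-x_l}\le2\om_i^{-1/2}\om_l^{1/4}\qquad(l\ge i).
\end{equation}
In this section constants may depend on $\eta$ and $\eta'$, except those in $O(\eta^{1/5})$ and $O(\eta'^{1/5})$.

Let $U$ be either $[n]\setminus[k]$ or $[K]\setminus[k]$, and put $U'=U\setminus[k']$. Call a quantity \emph{stable} if its values for the two choices differ by $o(1)$. By~\eqref{E:plus} and~\eqref{E:minus2},
\begin{equation}\label{E:IU}
 I_U(\chi)=Z_U\bigl(1+O(\eta^{1/5})\bigr)
\end{equation}
for admissible $\chi$. In particular $\Phi_U=1+O(\eta^{1/5})$. Since $\eta$ can be arbitrarily small, it suffices to prove that
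\begin{equation}\label{E:ratio}
 \frac{\Phi_{[k]\cup U}}{\Phi_U}=
 \frac{\Prob(E_{[k]}\mid E_U)}{\prod_{i\le k}(1-x_i)}\cdot
 \prod_{i\le k}\frac{1-x_i}{p_i}\cdot
 \frac1{\E_U\exp\sum_{i\le k}Q_i}
\end{equation}
is stable and bounded away from $0$ and $\infty$. We prove this for each of the three factors. We may assume $k\ge1$. If $\om_2$ has a positive limit, we take $\eta$ small enough that $k\ge2$.

\medskip\noindent\emph{Step 1: the last two factors.}
By Lemma~\ref{L:gauss}(d), \eqref{E:gap} and Lemma~\ref{L:par}(c), functionals local at any of $t_1,\dots,t_{k'}$ have bounded and stable means and covariances, under both $\E_U$ and $\E_{U'}$. Indeed, the differences are $O(\om_{K+1}^{c_0/4})$. The third factor of~\eqref{E:ratio} is a positive continuous function of finitely many such quantities and of bounded coefficients that do not depend on $U$. So it has the required properties.

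The second factor does not depend on $U$. Conditioning on all but the $i$th variable in the definition of $p_i$ gives $p_i=(1-x_i^2)\,\E[x_i^{2\Delta}\one_{\Delta\ge0}]$. Here $(1-x_i)\Delta$ has mean $(1-x_i)z_{ii}\to\frac12$ and variance at most $1/\eta$. By the inequalities of Cantelli and Chebyshev, it lies in a fixed interval $[0,C]$ with probability at least~$c$. Hence $c\le p_i/(1-x_i)\le2$.

\medskip\noindent\emph{Step 2: the conditional law of the first $k$ rows.}
For $i\le k$, put $W_i=(1-x_i)\sum_{l>k}(A_{il}-z_{il})$. For real $s=(s_1,\dots,s_k)$ and $l>k$, put
\[
 \chi_l(w)=\sum_{i\le k}\log\frac{1-x_iw}{1-x_ie^{s_i(1-x_i)}w}.
\]
For small $s$ and $|w|\le(1+x_l)/2$ we have
\begin{equation}\label{E:chi}
 |\chi_l(w)|\le C|w|\sum_{i\le k}|s_i|\frac{1-x_i}{1-x_l}.
\end{equation}
By~\eqref{E:gap}, $\chi$ is admissible for all $s$ in a neighbourhood of $0$ depending only on~$\eta$. Weighting $A$ by $e^{s\cdot W}$ multiplies $F(x_1,\dots,x_k,w_{k+1},\dots,w_n)$ by a constant times $\prod_{l>k}e^{\chi_l(w_l)}$. So the argument for~\eqref{E:PU} gives
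\begin{equation}\label{E:mgf}
 \E[e^{s\cdot W}\mid E_U]=\E[e^{s\cdot W}]\,\frac{I_U(\chi)}{I_U(0)}.
\end{equation}
Both factors are bounded on a fixed neighbourhood of $0$. For the first, use $(1-x_i)z_{il}\le1$ and $(1-x_i)^2\sigma_i^2\le1/\eta$. For the second, use~\eqref{E:IU}.

We claim that~\eqref{E:mgf} is stable. Put
\[
 N(\chi)=\E_{U'}\Bigl[\one_\sH\prod_{k<l\le k'}\rho_l(\Gamma+\psi+\chi_l)\Bigr].
\]
Theorem~\ref{Th:conc} and~\eqref{E:minus2} give $I_U(\chi)=Z_{U'}N(\chi)+O(\eta'^{1/5})Z_U$. By~\eqref{E:IU} and Lemma~\ref{L:gauss}(c), it follows that $N(0)\ge c$ and
\begin{equation}\label{E:near}
 \frac{I_U(\chi)}{I_U(0)}=\frac{N(\chi)}{N(0)}+O(\eta'^{1/5}).
\end{equation}

Write $N(\chi)$ as an integral over the variables $\vartheta_l=\theta_l/(1-x_l)$, for $k<l\le k'$. The normalising factors $(1-x_l)/p_l$ are bounded, by Lemma~\ref{L:row}. By Lemma~\ref{L:abs} and~\eqref{E:psi}, the region where $B\ne\emptyset$ contributes $O(e^{-cX})$, and elsewhere the integrand is $O\bigl(\prod_l(1+\vartheta_l^2)^{-1}\bigr)$.

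For fixed $\vartheta$, the integrand is a bounded factor independent of $U$ times
\[
 \E_{U'}\Bigl[\one_\sH\exp\sum_{k<l\le k'}\bigl(\Gamma(w_l)-\Gamma(x_l)\bigr)\Bigr].
\]
The real and imaginary parts of $f\mapsto f(w_l)-f(x_l)$ are local at $t_l$: integrate along the arc, using \eqref{E:h} and $\|f\|_*\le\|f\|$. As $\sH$ has probability $1-o(1)$, Cauchy--Schwarz allows us to drop $\one_\sH$, and Step~1 shows that the expectation is stable. By dominated convergence, $N(\chi)$ is stable. Letting $\eta'\to0$ in~\eqref{E:near} proves the claim.

The same argument also shows the following.
\begin{equation}\label{E:small}
 \text{If the sum in \eqref{E:chi} tends to $0$ for $l=k+1$, then } I_U(\chi)/I_U(0)\to1.
\end{equation}

The laws whose moment generating functions obey a given bound near $0$ form a weakly compact family, and each is determined by that function. After passing to a subsequence, the conditional law of $W$ therefore has the same weak limit for both choices of~$U$.

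\medskip\noindent\emph{Step 3: stability of the first factor.}
Let $\Delta_i=d_i-\sum_{l\ne i}A_{il}$ and $D_i=(1-x_i)\Delta_i$. Summing over $A_{11},\dots,A_{kk}$ shows that the first factor of~\eqref{E:ratio} equals
\begin{equation}\label{E:first}
 \E\Bigl[\prod_{i\le k}x_i^{\Delta_i}\one_{\Delta_i\ge0}\Bigm|E_U\Bigr]
 =\E\Bigl[\prod_{i\le k}e^{-D_i}\one_{D_i\ge0}\Bigm|E_U\Bigr]+o(1).
\end{equation}
It is at most 1. We have
\[
 D_i=(1-x_i)z_{ii}-W_i-(1-x_i)\sum_{l\le k,\ l\ne i}(A_{il}-z_{il}),
\]
and the entries in the last sum are independent of $W$ and~$E_U$. So, along a subsequence, $D$ has the same limit law for both choices of~$U$. To deduce that~\eqref{E:first} is stable, we check that no limiting $D_i$ has an atom at~$0$.

For $i\ge2$, the independent summand $(1-x_i)A_{1i}$ tends to an exponential variable with mean in $[\frac12,1]$, which rules out atoms. If $(1-x_1)/(1-x_2)$ has a positive limit, then so does $\om_2$, by~\eqref{E:gap}. In that case $k\ge2$, and $(1-x_1)A_{12}$ serves the same purpose for $i=1$.

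Otherwise $(1-x_1)/(1-x_2)\to0$. Taking $s=(s_1,0,\dots,0)$ in~\eqref{E:small} shows that conditioning does not affect the limit law of $W_1$. That law is centred normal, possibly degenerate, by Lyapunov's theorem, since $(1-x_1)(1+z_{1l})\to0$ uniformly for $l\ge2$. As $D_1-\frac12+W_1\to0$ in probability, there is again no atom at~$0$.

\medskip\noindent\emph{Step 4: a lower bound for the first factor.}
By stability we may take $U=[n]\setminus[k]$. For $i\le k$, put $W_i'=(1-x_i)\sum_{l>k'}(A_{il}-z_{il})$. Without conditioning, these variables are independent and centred, with variance at most $1/\eta$. Hence they all lie in $[-C_2,\frac18]$ with probability at least $c_2$, where $c_2,C_2>0$ depend only on~$\eta$.

Equation~\eqref{E:mgf} holds for $W'$ if we set $\chi_l=0$ for $l\le k'$. Then $N(\chi)=N(0)$. By~\eqref{E:near}, conditioning on $E_U$ changes the moment generating function of $W'$ by a factor $1+O(\eta'^{1/5})$, on a neighbourhood of $0$ that does not depend on $\eta'$. By the compactness noted in Step~2, we can fix $\eta'$ so small that
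\begin{equation}\label{E:event1}
 -C_2-1\le W_i'\le\tfrac14\qquad(i\le k)
\end{equation}
holds with conditional probability at least $c_2/2$. Since $W$ and $W'$ are conditionally tight, there is a constant integer $L$ such that, with conditional probability at least $c_2/4$, we have both~\eqref{E:event1} and
\begin{equation}\label{E:event2}
 (1-x_i)\sum_{l\le k',\ l\ne i}A_{il}\le L/8\qquad(i\le k).
\end{equation}

Take a matrix in $E_U$ satisfying~\eqref{E:event1} and~\eqref{E:event2}. Replace each off-diagonal entry $A_{il}=A_{li}$ with $i\le k$ and $l\le k'$ by $\lfloor A_{il}/L\rfloor$. The off-diagonal sum of row $i\le k$ is now at most $d_i-z_{ii}+\frac38(1-x_i)^{-1}\le d_i$, and no other off-diagonal sum has increased. So there is a unique diagonal that makes the row sums equal to~$\dv$. On off-diagonal parts, this map is at most $L^{kk'}$-to-one.

Before the replacement, the off-diagonal sum of row $i\le k$ was at least $d_i-(k'+C_2+1)/(1-x_i)$. Hence the probability that $E_U$ occurs with any one such off-diagonal part is at most $C\xv^{\dv}F(\xv)^{-1}\prod_{i\le k}(1-x_i)^{-1}$. Therefore
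\[
 \tfrac14c_2P_U\le CL^{kk'}\frac{M(\dv)\,\xv^{\dv}}{F(\xv)\prod_{i\le k}(1-x_i)}
 =\frac{CL^{kk'}P_{[n]}}{\prod_{i\le k}(1-x_i)}.
\]
This bounds the first factor of~\eqref{E:ratio} away from $0$, and Theorem~\ref{Th:all} follows.\qed

\section{The na\"\i ve estimate and special cases}\label{S:naive}

Suppose that the row sums of $A$ were independent, with row $i$ correct with probability $p_i$. We would then have $M(\dv)=F(\xv)\xv^{-\dv}p_1\cdots p_n$. This is the counterpart of the na\"\i ve estimate of~\cite{MM}, and $Z_{[n]}$ is the correction for dependence.

\medskip\noindent\emph{Conditions (i)--(iii).}
If $d_1=d_k$, then $\om_1=\om_k\le4/k$, which deals with~(i).

For (ii), note that $X\le d_i/x_i\le d_1/x_1$ by~\eqref{E:saddle}. Hence $\sum d_i\le Xd_1/x_1\le(d_1/x_1)^2$. Thus $x_1\le1-\ep$ and $\om_1\le1/(\ep^2X)$.

For (iii), suppose that $\om_1$ is bounded away from $0$ along a subsequence, so that $x_1\to1$. Fix $a>0$. By Lemma~\ref{L:par}, all but $O(1)$ rows $j$ have $1-x_1\le a(1-x_j)$, and these rows satisfy $z_{jj}\le(1+a)z_{1j}/(1+x_1)$. As $z_{ij}\le\frac12(z_{ii}+z_{jj})$, the average row sum is at most $\frac12(1+a+o(1))d_1$. For small $a$ this contradicts~(iii).

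\medskip\noindent\emph{Uniform row sums.}
Let $d_i=\ell$ for all $i$, with a zero diagonal. Then $z_{ij}=z=\ell/n$ and $v_{ij}=v=z(1+z)$, and~\eqref{E:Z} reduces to $Z_{[n]}=2^{-1/2}\exp\bigl(\frac12+(z-2z^2)/(4v)\bigr)$. With $\lambda=\ell/(n-1)$, Taylor expansion gives
\[
 F(\xv)\xv^{-\dv}p_1^n=\Bigl(\frac{\lambda^\lambda}{(1+\lambda)^{1+\lambda}}\Bigr)^{\binom n2}
 \binom{n+\ell-2}{\ell}^{\!n}\exp\Bigl(\frac{3z^2}{4v}+O(n^{-1})\Bigr).
\]
The factors combine to give the constant $\sqrt2\,e^{3/4}$. So Theorem~\ref{Th:main} contains the asymptotic formula of~\cite{MM}, with the same error term, for all $\ell\ge1$ with $n\ell$ even. For a free diagonal and $\ell=1$, it gives $2^{-1/2}(n/e)^{n/2}e^{\sqrt n-1/4}$, the classical estimate for the number of involutions~\cite{CHM}.

\medskip\noindent\emph{One large row.}
Let the diagonal be free, and let $d_2=\dots=d_n=\ell$. Then $\om_2\le4/n$, so Theorem~\ref{Th:all} applies with $K=1$ for all $d_1\ge\ell\ge1$.

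Suppose that $\om_1\to\om\in(0,4]$. Let $f_m$ be the density of the sum of an exponential variable with mean $m$ and an independent centred normal variable with variance $1/\om-\frac14$. The limit theorem used in Step~3 shows that $P_{\{1\}}/p_1\to f_1(\frac12)/f_{1/2}(\frac12)$. Evaluating~\eqref{E:Z} for $U=\{1\}$, we obtain
\[
 \frac{M(\dv)}{\widehat M(\dv)}\to\frac{f_1(\frac12)}{f_{1/2}(\frac12)}\,
 \sqrt{1+\frac\om4}\;\exp\Bigl(\frac{3\om}8-\frac{5\om^2}{64}-\frac{\om^2(8-\om)^2}{128(4+\om)}\Bigr).
\]
For $\om=4$ the limit is $\sqrt{e/2}$, so the hypothesis of Theorem~\ref{Th:main} cannot be omitted.

For example, let $\ell\sim\lambda n$ and $d_1\sim\lambda_1n$ with $\lambda_1\ge\lambda>0$ fixed. Then $x_2^2\to\lambda/(1+\lambda)$, and the critical value of $\lambda_1$ is $\lambda+\sqrt{\lambda(1+\lambda)}$, as in~\cite{DLP}. Below it, $x_1$ stays away from $1$ and $M/\widehat M\to1$. Above it, $1-x_1$ has order $1/n$, so $\om_1\to4$ and $M/\widehat M\to\sqrt{e/2}$. The displayed function interpolates between these values when $1-x_1$ has order $n^{-1/2}$.

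\section{Concluding remarks}

We have proved Theorem~\ref{Th:all} only for a free diagonal. For a zero diagonal, part (a) is false as stated, since there are no matrices when $d_1>d_2+\dots+d_n$. A formula for all row sums would have to allow $x_1>1$, and condensation on many entries of the first row.

The non-symmetric problem has a similar representation with a complex Gaussian series. There the quadratic term corresponding to~\eqref{E:q} is no longer real and non-positive, so Sections~\ref{S:main} and~\ref{S:conc} would need new arguments.

\end{document}
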